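\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{thm}[prop]{Theorem}

\def\d{\mathrm{d}}
\def\tr{\mathrm{tr}}
\def\Id{\mathrm{Id}}
\def\im{\mathrm{im}\,}
\def\Hol{\mathrm{Hol}}
\def\e{\varepsilon}
\def\f{\varphi}
\def\SU{\mathrm{SU}}
\def\U{\mathrm{U}}
\def\G{\mathrm{G}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\Spin{\mathrm{Spin}}
\def\Ric{\mathrm{Ric}}
\def\grad{\mathrm{grad}\,}
\def\T{\mathrm{T}}
\def\RM{\mathbb{R}}
\def\hh{\mathfrak{h}}
\def\su{\mathfrak{su}}
\def\so{\mathfrak{so}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Non-generic holonomy and the maximum principle]{Conformal metrics with non-generic holonomy and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
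We give a short proof of Moroianu's classification of pairs of conformal, non-homothetic metrics with non-generic holonomy on a compact manifold: up to a finite covering, such a pair is ambik\"ahler of dimension $4$, or comes from the Calabi Ansatz, or from a triple warped product. With respect to the geometric mean of the two metrics, the Hessian of the logarithm of the conformal factor satisfies a linear equation. The maximum principle then determines the relative position of the two holonomy reductions at one point, and Sard's theorem shows that this position is the same everywhere.
\end{abstract}
\maketitle

\section{Introduction}

The holonomy of a Riemannian metric on a connected $n$-manifold is called {\em non-generic} when the restricted holonomy group is different from $\SO(n)$. On a compact manifold, it is rare for two metrics $g$ and $\tilde g=e^{2\f}g$ to share this property if $\f$ is not constant. It happens for the ambik\"ahler $4$-manifolds of \cite{acg}, for the K\"ahler metrics which the Calabi Ansatz produces on $S^2$-bundles over Hodge manifolds \cite{mmp}, and for the triple warped products $g=g_1+g_2+e^{-2\f}g_3$ on $M_1\times M_2\times M_3$, with $\f$ a function on $M_2$. Moroianu \cite[Thm.~5.1 and Thm.~6.3]{m} proved that there is essentially nothing else. The purpose of this note is to give a simpler proof of these two results, which are Theorems \ref{main} and \ref{reducible} below.

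The proof in \cite{m} combines several earlier classifications. When one metric is K\"ahler, it appeals to the solution by Madani, Moroianu and Pilca of the holonomy problem for compact locally conformally K\"ahler manifolds \cite{mmp}. The other cases use the description of conformally Einstein products \cite{cleyton,kr}, of Killing forms on symmetric spaces \cite{bms}, on quaternion-K\"ahler manifolds \cite{ms2} and on $\G_2$ and $\Spin(7)$ manifolds \cite{s}, and of conformal Killing forms on products \cite{ms}. The later papers \cite{bfm,mp1,mp2} study the analogous problem for Weyl connections, and refer to \cite{m} for the case of two metrics.

None of these results is used here. In particular, the case of two K\"ahler metrics is treated in full. The only classification we need is the Berger--Simons theorem, which is also the starting point of \cite{m}. The other ingredients are classical, and the less elementary ones are stated where they are needed.

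The argument has three steps. First, we compute in the mean metric $g_0=e^\f g$. The terms quadratic in $\d\f$ then cancel, and the curvatures of $g$ and $\tilde g$ differ by a linear expression in the Hessian of $\f$. The two holonomy reductions therefore impose linear conditions on this Hessian (Lemma \ref{curv}). Second, by the maximum principle, these conditions must have a non-zero positive semi-definite solution at some point (Lemma \ref{hopf}). This is a strong algebraic constraint on the two holonomy algebras at that point. Third, an application of Sard's theorem spreads the information over the whole manifold (Lemma \ref{sard}).

Several ideas are borrowed. The division into types K, E and P comes from \cite{m}. Trace identities similar to \eqref{trace} occur in the work of Moroianu and Pilca \cite{mp1,mp2}, where they carry additional terms and are integrated by parts. The commutator of two product structures and the trace of their product are studied in \cite{mp2}; in the more general setting of that paper, the constancy of this trace is a hypothesis. For complete Riemannian products, the commutation of the two structures was investigated much earlier by Tashiro \cite{t}. The Killing field of a conformally Einstein K\"ahler metric is well known from Derdzi\'nski's work \cite{d}. Finally, the last step in the K\"ahler case, where the metric is recovered from a Killing potential, follows the pattern of \cite{dm,mmp}.

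\section{Holonomy types}

Manifolds are connected and without boundary. We identify $\Lambda^2\T M$ with the bundle of skew-symmetric endomorphisms by $(X\wedge Y)Z=\la X,Z\ra Y-\la Y,Z\ra X$. Its scalar product is $\la A,B\ra=-\frac12\tr(AB)$, and $[A,X\wedge Y]=AX\wedge Y+X\wedge AY$.

\begin{defi} A metric with non-generic restricted holonomy group $\Hol_0$ is of
\begin{itemize}
\item {\em type P}, if $\Hol_0$ acts reducibly on $\RM^n$;
\item {\em type K}, if $n=2m\ge4$ and $\Hol_0$ is conjugate to $\U(m)$;
\item {\em type E}, in all other cases.
\end{itemize}
A {\em parallel structure} is a parallel orthogonal endomorphism $F\ne\pm\Id$ of $\T M$ which is either an involution or a complex structure.
\end{defi}

We use the Berger--Simons theorem in the following form \cite[Ch.~10]{besse}. A metric of type E is Einstein, and has $n\ge4$. If moreover $\Hol_0$ is transitive on the unit sphere, then either the metric is Ricci-flat, or $\Hol_0$ is $\Sp(q)\Sp(1)$ with $n=4q\ge8$, or it is $\Spin(9)$ with $n=16$.

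\begin{lemma}\label{hol} Let $(M,g)$ be compact, with holonomy algebra $\hh\subset\Lambda^2\T_xM$.
\begin{itemize}
\item[$(i)$] If $g$ is of type P (resp.\ K), a finite covering of $M$ has a parallel structure which is an involution (resp.\ a complex structure).
\item[$(ii)$] If $g$ is of type E, then $\hh$ does not contain $\Lambda^2U$ for any subspace $U$ with $\dim U\ge3$.
\item[$(iii)$] If $g$ is of type E, $n=2m$, and $\hh$ contains a conjugate of $\su(m)$, then $g$ is Ricci-flat.
\end{itemize}
\end{lemma}

\begin{proof} $(i)$ This is standard. The full holonomy group normalizes $\Hol_0$. In type K it thus preserves up to sign the complex structure spanning the centre of $\hh$. In type P, if $g$ is not flat, it permutes the finitely many non-flat irreducible summands of the de Rham decomposition \cite[Thm.~IV.5.4]{kn}. A subgroup of finite index preserves one of them, hence also the reflection in it. If $g$ is flat, $M$ is finitely covered by a flat torus, by Bieberbach's theorem.

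$(ii)$ Take such a $U$ of maximal dimension. Since $U\ne\T_xM$ and $\hh$ is irreducible, there are $A\in\hh$ and orthonormal vectors $X,Y,Z\in U$ with $AX\notin U$. Let $P\ne0$ and $Q$ be the components of $AX$ and $AY$ in $U^\perp$. Then $\hh$ contains $P\wedge Y+X\wedge Q$, which equals $[A,X\wedge Y]$ modulo $\Lambda^2U$. Taking the bracket with $Y\wedge Z$ gives $P\wedge Z\in\hh$, and further brackets with $Z\wedge U$ give $P\wedge U\subset\hh$. Thus $\Lambda^2(U\oplus\RM P)\subset\hh$, a contradiction.

$(iii)$ The group $\Hol_0$ is transitive on the sphere and has dimension at least $m^2-1$. This excludes $\Sp(q)\Sp(1)$ and $\Spin(9)$, because $2q^2+q+3<4q^2-1$ for $q\ge 2$, and $36<63$.
\end{proof}

We also recall two classical facts, due respectively to Bochner and Yano \cite[Ch.~II]{yb} and to Lichnerowicz \cite[\S90]{l}.

\begin{prop}\label{conf} Let $K$ be a conformal Killing vector field on a compact Riemannian manifold $(M^n,g)$ with $n\ge4$.
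\begin{itemize}
\item[$(i)$] If $\Ric\le0$, then $K$ is parallel.
\item[$(ii)$] If $g$ is K\"ahler, then $K$ is Killing and holomorphic.
\end{itemize}
\end{prop}

\section{The mean metric}

From now on $M$ is compact, $\f$ is a non-constant function on $M$, and
$$g_-:=g,\qquad g_+:=\tilde g=e^{2\f}g,\qquad g_0:=e^\f g,\qquad\hbox{so that}\quad g_\pm=e^{\pm\f}g_0 .$$
Exchanging $g_+$ and $g_-$ just changes the sign of $\f$. Scalar products, gradients and the connection $\nabla$ refer to $g_0$. We write $\nabla^\pm$, $R^\pm$ and $\Ric^\pm$ for the Levi-Civita connection, curvature and Ricci tensor of $g_\pm$, and $\hh_\pm\subset\Lambda^2\T M$ for its bundle of holonomy algebras. Put
$$\theta:=\tfrac12\grad\f,\qquad H:=\nabla\theta .$$
The endomorphism $H$ is symmetric, and by \cite[Thm.~1.159]{besse}
\begin{equation}\label{lc}
\nabla^\pm_X=\nabla_X\pm\Gamma_X,\qquad\hbox{where}\quad\Gamma_X:=\la\theta,X\ra\Id+\theta\wedge X .
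\end{equation}
A symmetric endomorphism $S$ of $\T M$ acts on $\Lambda^2\T M$ by
$$D_SA:=SA+AS,\qquad\hbox{that is,}\qquad D_S(X\wedge Y)=SX\wedge Y+X\wedge SY.$$

\begin{lemma}\label{curv} At every point of $M$ we have $D_H(\hh_-^\perp)\subset\hh_+$ and
\begin{equation}\label{ric}
\Ric^--\Ric^+=2(n-2)\la H\cdot,\cdot\ra+2\,\tr(H)\,g_0 .
\end{equation}
\end{lemma}

\begin{proof} Since $(\nabla_X\Gamma)_Y-(\nabla_Y\Gamma)_X=D_H(X\wedge Y)$, equation \eqref{lc} gives
$$R^\pm_{X,Y}=R^{g_0}_{X,Y}\pm D_H(X\wedge Y)+[\Gamma_X,\Gamma_Y].$$
Hence $R^+-R^-=2D_H$ as endomorphisms of $\Lambda^2\T M$, and \eqref{ric} follows by contraction. Now $R^\pm$ is symmetric and takes values in $\hh_\pm$. Thus $R^-$ vanishes on $\hh_-^\perp$, and $2D_HA=R^+A\in\hh_+$ for $A\in\hh_-^\perp$.
\end{proof}

The next lemma allows us to replace $H$ by a semi-definite endomorphism. It rests on Hopf's maximum principle \cite[Thm.~3.5]{gt}: if a $C^2$ function $u$ on a domain of $\RM^n$ has an interior minimum and satisfies $a^{ij}\partial_i\partial_ju+b^i\partial_iu\le0$, where the coefficients are bounded and $(a^{ij})$ is uniformly positive definite, then $u$ is constant. No continuity of the coefficients is required.

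\begin{lemma}\label{hopf} There is a sequence $x_j\to x$ in $M$ such that $H_{x_j}\ne0$ and $H_{x_j}/\|H_{x_j}\|$ converges to a positive semi-definite endomorphism $S\ne0$ of $\T_xM$. In particular,
\begin{equation}\label{S}
D_S(\hh_-^\perp)\subset\hh_+\qquad\hbox{at }x.
\end{equation}
\end{lemma}

\begin{proof} We use the operator norm. The set of all $H_y/\|H_y\|$ with $H_y\ne0$ has compact closure. If this closure contains no positive semi-definite element, the least eigenvalue is at most $-\e$ on it, for some $\e>0$. At each point of $M$ we can then choose a unit vector $v$ with $\la Hv,v\ra\le-\e\|H\|$, so that
$$\tr(H)+\frac n\e\la Hv,v\ra\le0 .$$
In local coordinates this is an inequality of the above kind for $\f$. The set where $\f$ attains its minimum is therefore open, and $\f$ is constant, a contradiction. The inclusion \eqref{S} follows from Lemma \ref{curv} by continuity.
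\end{proof}

If $F_\pm$ is a parallel structure of $g_\pm$, then \eqref{lc} yields
\begin{equation}\label{nF}
\nabla_XF_\pm=\mp[\theta\wedge X,F_\pm].
\end{equation}
When $F_\pm=J_\pm$ is a complex structure, applying \eqref{nF} to $\theta$ gives
\begin{equation}\label{nJ}
\nabla(J_\pm\theta)=J_\pm H\pm\big(|\theta|^2J_\pm-\theta\wedge J_\pm\theta\big).
\end{equation}

\begin{lemma}\label{sard} If $F_+$ and $F_-$ are parallel structures of $g_+$ and $g_-$, then $u:=\tr\big((F_-F_+)^k\big)$ is constant for every $k\ge1$.
\end{lemma}

\begin{proof} By \eqref{nF}, $\d u(X)=0$ whenever $\theta\wedge X=0$. If $u$ is not constant, it has a non-empty regular level set, by Sard's theorem. At a maximum point of $\f$ on this compact hypersurface we have $\theta\wedge\grad u=0$. Hence $|\d u|^2=\d u(\grad u)=0$ at that point, which contradicts regularity.
\end{proof}

\section{Pairs of parallel structures}

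Let $F$ be a parallel structure. Conjugation by $F$ is the isometry $\Lambda^2F:X\wedge Y\mapsto FX\wedge FY$. It is an involution and fixes the holonomy algebra $\hh$ pointwise. Consequently $\hh^\perp$ contains every skew-symmetric endomorphism which anti-commutes with $F$, in particular
\begin{equation}\label{perp}
X\wedge Y-FX\wedge FY\in\hh^\perp\qquad\hbox{for all }X,Y.
\end{equation}

\begin{prop}\label{pos} Let $F_+$ and $F_-$ be parallel structures of $g_+$ and $g_-$. After changing their signs if necessary, the following holds.
\begin{itemize}
\item[$(i)$] If both are involutions, their $(-1)$-eigenbundles $E_+$ and $E_-$ are orthogonal.
\item[$(ii)$] If exactly one is an involution, it has an eigenbundle of rank $1$.
\item[$(iii)$] If both are complex structures and $n\ge4$, there is an orthogonal $F_\pm$-invariant splitting $\T M=V\oplus W$, with $V$ of rank $2$, such that $F_+=-F_-$ on $V$ and $F_+=F_-$ on $W$.
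\end{itemize}
\end{prop}

\begin{proof} We work at the point $x$ of Lemma \ref{hopf}. By \eqref{S},
\begin{equation}\label{orth}
\la D_SA_-,A_+\ra=0\qquad\hbox{whenever $A_\pm\in\Lambda^2\T_xM$ anti-commutes with $F_\pm$.}
\end{equation}

$(i)$ The commutator $C:=[F_+,F_-]$ is skew-symmetric and anti-commutes with both involutions. Thus $\tr(C^*SC)=\la D_SC,C\ra=0$, and $SC=0$ because $S\ge0$. The orthogonal splitting $\T_xM=\ker C\oplus\im C$ is $F_\pm$-invariant, and $\ker C$ has an orthonormal basis of common eigenvectors of $F_+$ and $F_-$. As $\tr(S)>0$, one of these vectors, say $\xi$, satisfies $s:=\la S\xi,\xi\ra>0$. Choose the signs so that $F_\pm\xi=\xi$. For $Y_\pm\in E_\pm$, we apply \eqref{orth} to $A_\pm=\xi\wedge Y_\pm$ and get
$$s\la Y_-,Y_+\ra+\la SY_-,Y_+\ra=0 .$$
This shows that $E_+\cap\im C$ is orthogonal to $E_-\cap\im C$. It also shows that $E_+\cap E_-=0$, so $E_+\cap\ker C$ is orthogonal to $E_-\cap\ker C$, since the involutions commute on $\ker C$. Hence $E_+\perp E_-$ at $x$. This condition is equivalent to $\tr\big((\Id-F_-)(\Id-F_+)\big)=0$, so by Lemma \ref{sard} it holds everywhere.

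For the other two cases, put $\Phi:=F_-F_+$ and $\tau(L):=\tr(L)L-L^2$. Differentiating the identity $2\,\tr(\Lambda^2L)=(\tr L)^2-\tr(L^2)$ in the direction $SL$ gives $\tr(D_S\circ\Lambda^2L)=\tr(S\,\tau(L))$ for every endomorphism $L$. By \eqref{orth} we have $(\Id-\Lambda^2F_+)D_S(\Id-\Lambda^2F_-)=0$, and the trace of this relation is
\begin{equation}\label{trace}
\tr(SB)=0,\qquad\hbox{where}\quad B:=\tau(\Id)-\tau(F_+)-\tau(F_-)+\tau(\Phi).
\end{equation}
Since $S\ge0$ and $S\neq0$, the symmetric part of $B$ is not positive definite.

$(ii)$ Let $F$ be the involution. Here $\tr(\Phi)=0$, so $B=(n-1)\Id-\tr(F)F-\Phi^2$. As $F$ and $\Phi$ are orthogonal, $\la BX,X\ra\ge(n-2-|\tr F|)\,|X|^2$. Hence $|\tr F|\ge n-2$, as claimed.

$(iii)$ Here $B=(n-3)\Id+\tr(\Phi)\Phi-\Phi^2$. The symmetric part $Q=\frac12(F_-F_++F_+F_-)$ of $\Phi$ commutes with $F_+$. So $\T_xM$ is a sum of $m=n/2$ orthogonal planes, on which $Q$ acts by scalars $c_1,\dots,c_m\in[-1,1]$. The symmetric part of $B$ is $(n-2)\Id+\tr(Q)Q-2Q^2$, and its eigenvalues are
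$$2\sum_{k\ne j}(1+c_jc_k),\qquad j=1,\dots,m.$$
Every term is non-negative, so for some $j$ we must have $c_jc_k=-1$ for all $k\ne j$. Choose the sign of $F_-$ so that $c_j=1$. Then $\Phi$ is an involution at $x$, with $\tr(\Phi)=4-n$. By Lemma \ref{sard}, $\tr(\Phi^2)=n$ and $\tr(\Phi)=4-n$ on all of $M$. Being orthogonal, $\Phi$ is thus an involution everywhere, and we take $V:=\ker(\Phi-\Id)$ and $W:=\ker(\Phi+\Id)$.
\end{proof}

\section{Conformal pairs containing an irreducible metric}

Two conformal K\"ahler metrics on a $4$-manifold form an {\em ambik\"ahler structure} if their complex structures induce opposite orientations \cite{acg}. In higher dimensions, the relevant examples are the following (cf.\ \cite{mmp}).

Let $(N,g_N,\omega_N)$ be a polarized Hodge manifold: $N$ is compact K\"ahler, and we are given a principal circle bundle $\Sigma\to N$ with a connection form $\alpha$ such that $\d\alpha=\omega_N$ (pull-backs are omitted). Let $\ell$ be a positive function on $(0,b)$ which extends smoothly to a function odd about $0$ and about $b$, with $\ell'(0)=1=-\ell'(b)$. On $(0,b)\times\Sigma$, consider a metric $g_0$ and a function $\f$ with
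\begin{equation}\label{calabi}
g_0=\d r^2+\ell(r)^2\alpha^2+g_N,\qquad \d\f=\ell(r)\,\d r .
\end{equation}
The completion is a smooth $S^2$-bundle over $N$, on which the metrics $e^{\pm\f}g_0$ are K\"ahler, with K\"ahler forms $e^{\pm\f}(\omega_N\pm\ell\,\d r\wedge\alpha)$. A pair of metrics which has this form up to a constant factor is said to come from the {\em Calabi Ansatz}.

\begin{thm}[{\cite[Thm.~5.1]{m}}]\label{main} Let $g$ and $\tilde g=e^{2\f}g$ be metrics with non-generic holonomy on a compact connected manifold $M^n$, with $\f$ non-constant. Unless both have reducible holonomy, their pull-backs to some finite covering form an ambik\"ahler structure $(n=4)$ or come from the Calabi Ansatz $(n\ge6)$.
\end{thm}

\begin{proof} By Lemma \ref{hol} $(i)$, we may assume that $g_\pm$ has a parallel structure $F_\pm$ of the corresponding kind whenever it is of type P or K. We first show that both metrics are of type K.

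\begin{lemma}\label{noE} Neither metric is of type E.
\end{lemma}

\begin{proof} By symmetry, suppose that $g_+$ is of type E. We will show that $\Ric^+\le0$ and that, up to a double covering, there is a non-zero conformal Killing vector field. By Proposition \ref{conf} $(i)$ this field is $\nabla^+$-parallel, which is impossible for an irreducible metric.

Let $x$ and $S$ be as in Lemma \ref{hopf}. Since $g_+$ is Einstein, \eqref{ric} shows that $H$ is everywhere scalar if $g_-$ is of type E, and commutes with $F_-$ otherwise. The limit $S$ has the same property.

{\em $g_-$ is of type E.} The field $\theta$ is conformal Killing, as $H$ is scalar. By \eqref{S}, $\hh_+$ contains the subalgebra generated by $\hh_-^\perp\ne0$. This subalgebra is normalized by $\hh_-$ and by $\hh_-^\perp$, so it is an ideal of $\so(n)$. Hence $n=4$ and $\hh_+\supset\su(2)$, and $\Ric^+=0$ by Lemma \ref{hol} $(iii)$.

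{\em $g_-$ is of type K.} Write $J=F_-$. As $JH$ is skew-symmetric, \eqref{nJ} shows that $J\theta$ is Killing for $g_0$. Let $\xi$ be a unit eigenvector of $S$ with eigenvalue $s>0$. For $Y\in\{\xi,J\xi\}^\perp$ put $A_Y:=\xi\wedge Y-J\xi\wedge JY$, so that $D_SA_Y=A_{sY+SY}$. Since $s\Id+S$ is invertible, \eqref{S} and \eqref{perp} imply that every $A_Y$ lies in $\hh_+$. Now reverse the sign of $J$ on the plane spanned by $\xi$ and $J\xi$. In a unitary basis for this new complex structure starting with $\xi$, the $A_Y$ are the skew-Hermitian matrices with zero diagonal supported on the first row and column. These generate $\su(m)$, so again $\Ric^+=0$.

{\em $g_-$ is of type P.} Let $\xi$ be an eigenvector of $F_-$ with $S\xi=s\xi$ and $s>0$, and let $E$ be the eigenspace of $F_-$ not containing $\xi$. For $Y\in E$ we have $\xi\wedge Y\in\hh_-^\perp$ and $D_S(\xi\wedge Y)=\xi\wedge(sY+SY)$. Thus $\hh_+$ contains $\xi\wedge E$, which generates $\Lambda^2(\RM\xi\oplus E)$. By Lemma \ref{hol} $(ii)$, $\dim E=1$. Up to a double covering, $g_-$ therefore has a non-zero parallel vector field, which is conformal Killing for $g_+$. Its dual $1$-form is closed and nowhere zero, so $b_1(M)>0$. By Myers' theorem, the Einstein constant of $g_+$ is not positive.
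\end{proof}

\begin{lemma}\label{noPK} If one metric is of type K, the other is not of type P.
\end{lemma}

\begin{proof} Suppose that $g_+$ is of type P and $g_-$ of type K, and write $J=F_-$. By Proposition \ref{pos} $(ii)$, up to a double covering there is a $\nabla^+$-parallel vector field $K\ne0$. By Proposition \ref{conf} $(ii)$, it is holomorphic and Killing for $g_-$. Being Killing for both metrics, it satisfies $\la\theta,K\ra=0$, so \eqref{lc} gives $\nabla^-K=-2\,\theta\wedge K$. This endomorphism commutes with $J$, so its image is either zero or the plane spanned by $K$ and $JK$. That plane field is thus $\nabla^-$-parallel, contradicting the irreducibility of $g_-$.
\end{proof}

Both metrics are therefore of type K. We write $J_\pm=F_\pm$ and $J=J_+$, and use the splitting $\T M=V\oplus W$ of Proposition \ref{pos} $(iii)$. If $n=4$, it shows that $J_+$ and $J_-$ induce opposite orientations, and we are done. Assume now that $n\ge6$. Let $\pi$ be the orthogonal projection onto $V$, and decompose $\la J_\pm\cdot,\cdot\ra=\omega_W\pm\omega_V$ according to the splitting.

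\begin{lemma}\label{hess} The field $\theta$ is tangent to $V$, and $H=h\pi$ for some function $h$. The field $K:=J\theta$ is Killing for $g_0$, with
\begin{equation}\label{nK}
\nabla K=hJ\pi+|\theta|^2J(\Id-\pi).
\end{equation}
\end{lemma}

\begin{proof} The forms $e^{\pm\f}(\omega_W\pm\omega_V)$ are closed, whence $\d\omega_V=-\d\f\wedge\omega_W$. Differentiating $\omega_V\wedge\omega_V=0$ gives $\d\f\wedge\omega_W\wedge\omega_V=0$. As $W$ has rank at least $4$, it follows that $\theta\in V$. Thus $\theta\wedge J_\pm\theta=|\theta|^2J_\pm\pi$, and \eqref{nJ} becomes
$$\pm\nabla K=J_\pm H\pm|\theta|^2J(\Id-\pi).$$
The sum of these two equations is $2J(\Id-\pi)H=0$, so $H$ preserves $V$ and vanishes on $W$. For unit vectors $\xi\in V$ and $Y\in W$, the element $A_\pm:=\xi\wedge Y\mp J\xi\wedge JY$ lies in $\hh_\pm^\perp$ by \eqref{perp}. Lemma \ref{curv} then gives
$$0=\la D_HA_-,A_+\ra=\la H\xi,\xi\ra-\la HJ\xi,J\xi\ra .$$
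Hence $H$ is scalar on $V$. This proves \eqref{nK}, whose right-hand side is skew-symmetric.
\end{proof}

It remains to integrate these equations. Recall that a non-trivial Killing field $K$ has $\nabla K\ne0$ at its zeros, and that each component of its zero set is a closed submanifold with tangent bundle $\ker\nabla K$, along which $\nabla K$ is parallel \cite{k}. By \eqref{nK}, each component of the critical set of $\f$ thus has tangent bundle $W$, and $h$ is a non-zero constant on it. Since $H=h\pi$, the component consists of local minima or of local maxima of $\f$, non-degenerate in the normal directions.

The set $M'$ of regular points of $\f$ is connected, because its complement has codimension $2$. Each gradient line in $M'$ issues from a component of local minima, and the lines issuing from a given one fill a non-empty open set. So there is only one component $N$ of local minima, and likewise only one component $N'$ of local maxima. The map $\f:M'\to(\min\f,\max\f)$ is then a proper submersion, hence a trivial fibration, and its fibres are connected. We multiply all the metrics by a constant so that $h=\frac12$ on $N$. As $N$ is a complex submanifold of $(M,g_+,J)$ on which $\f$ is constant, $g_0$ and $\omega_W$ induce on it a K\"ahler structure $(g_N,\omega_N)$.

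The function $\ell:=|\d\f|=2|\theta|$ satisfies
\begin{equation}\label{dl}
\d(\ell^2)=4h\,\d\f,
\end{equation}
so it is a function of $\f$. Define $r:=\int_{\min\f}^{\f}\d\f/\ell$. The integral converges at both ends by non-degeneracy, so $r$ maps $M$ continuously onto some interval $[0,b]$, with $|\d r|=1$ on $M'$. Hence $r$ and $b-r$ are the distances to $N$ and $N'$, and the gradient lines of $r$ are geodesics normal to $N$ and $N'$. If $\Sigma$ denotes the unit normal bundle of $N$, the exponential map therefore identifies $M'$ with $(0,b)\times\Sigma$.

By \eqref{nK}, the isometric flow of $2K$ acts on the normal bundle of $N$ by $e^{tJ}$. So $2K$ is the generator of the principal circle action on $\Sigma$, and it has length $\ell$. Define a $1$-form $\alpha$ on $M'$ by $\ell^2\alpha=\la 2K,\cdot\ra$. If $g_W$ denotes the part of $g_0$ along $W$, then
$$g_0=\d r^2+\ell^2\alpha^2+g_W,\qquad\omega_V=\ell\,\d r\wedge\alpha=\d\f\wedge\alpha .$$
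From \eqref{nK} we get $\d(\ell^2\alpha)=4h\,\omega_V+\ell^2\omega_W$, which by \eqref{dl} means that $\d\alpha=\omega_W$. Since $\alpha(\partial_r)=0$ and $\alpha(2K)=1$, the form $\alpha$ is invariant under $\partial_r$ and $K$, and is a connection form on $\Sigma$. The flows of $\partial_r$ and $K$ thus preserve $V$, $W$ and $\omega_W$. They also preserve $g_W$, because $K$ is Killing and $\mathcal L_{\partial_r}g_0=2|\theta|^{-1}\la H\cdot,\cdot\ra=0$ on $W$. So $g_W$ and $\omega_W$ are pull-backs of tensors on $N$, and letting $r\to0$ identifies these with $g_N$ and $\omega_N$. This proves \eqref{calabi}, with $\d\alpha=\omega_N$.

Finally, along a complete geodesic normal to $N$, the function $\f$ is smooth and even about $r=0$ and $r=b$. Its derivative extends $\ell$ and is odd about these points. By \eqref{dl} we have $\ell'=2h$, so $\ell'(0)=1$, and $2K$ rotates the normal planes of $N'$ with angular speed $\ell'(b)<0$. The circle action is free on $M'$, whence $\ell'(b)=-1$. As $M$ is the completion of $M'$, the theorem is proved.
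\end{proof}

\section{Conformal pairs of reducible metrics}

We are left with two metrics of type P. The following notion was introduced in \cite{m}.

\begin{defi} A metric $g$ on $M$ is a {\em triple warped product} with non-constant warping function $\f$ if there are a metric $g'$ and a $g'$-orthogonal, $\nabla^{g'}$-parallel splitting $\T M=T_1\oplus T_2\oplus T_3$ into non-zero distributions, such that $\d\f$ vanishes on $T_1\oplus T_3$ and
$$g=g_1+g_2+e^{-2\f}g_3,\qquad\hbox{where } g_i:=g'|_{T_i}.$$
\end{defi}

In other words, $M$ is locally a product $M_1\times M_2\times M_3$ tangent to the $T_i$, each $g_i$ is a metric on $M_i$, and $\f$ is a function on $M_2$. One then has $e^{2\f}g=e^{2\f}(g_1+g_2)+g_3$.

\begin{thm}[{\cite[Thm.~6.3]{m}}]\label{reducible} Let $g$ and $\tilde g=e^{2\f}g$ be metrics with reducible restricted holonomy on a compact connected manifold $M$, with $\f$ non-constant. On some finite covering of $M$, the metric $g$ is a triple warped product with warping function $\f$.
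\end{thm}

\begin{proof} By Lemma \ref{hol} $(i)$ and Proposition \ref{pos} $(i)$, a finite covering carries a $\nabla^-$-parallel distribution $T_1:=E_-$ and a $\nabla^+$-parallel distribution $T_3:=E_+$ which are non-zero and orthogonal to each other. Put $T_2:=(T_1\oplus T_3)^\perp$.

Let $Y$ and $Z$ be sections of $T_1$ and $T_3$. For every $X$ we have $\nabla^+_XZ\in T_3\subset T_1^\perp$, and also $\nabla^-_XZ\in T_1^\perp$ because $T_1^\perp$ is $\nabla^-$-parallel. By \eqref{lc},
$$0=\la\Gamma_XZ,Y\ra=\la\theta,Z\ra\la X,Y\ra-\la X,Z\ra\la\theta,Y\ra .$$
Taking $X=Y$ and then $X=Z$ shows that $\theta\in T_2$; in particular $T_2\ne0$. It follows that $\Gamma_YZ=0$, so $[Y,Z]=\nabla^+_YZ-\nabla^-_ZY$ is a section of $T_1\oplus T_3$.

Thus $T_2^\perp$ is integrable, and so are $T_1^\perp$ and $T_3^\perp$, being parallel for $\nabla^-$ and $\nabla^+$. Local submersions defining these three foliations give product coordinates $(x_1,x_2,x_3)\in M_1\times M_2\times M_3$ in which $T_i=\T M_i$, and $\f$ depends only on $x_2$. Set
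$$g_1:=g|_{T_1},\qquad g_2:=g|_{T_2},\qquad g_3:=\tilde g|_{T_3}.$$
By the local de Rham theorem for $g$, the tensor $g_1$ depends only on $x_1$, and $g_2$ does not depend on $x_1$. By the same theorem for $\tilde g$, the tensor $g_3$ depends only on $x_3$, and $e^{2\f}g_2$ does not depend on $x_3$. Hence each $g_i$ is a metric on $M_i$. The three distributions are therefore parallel for the globally defined metric $g':=g_1+g_2+g_3$, and $g=g_1+g_2+e^{-2\f}g_3$.
\end{proof}

\end{document}
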